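\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Birational equivalence for convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify convex polygons up to real birational maps. Those with at most five
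edges form a single class. A hexagon is equivalent only to projective images of
itself and of its Gale dual, and a general hexagon has infinitely many birational
symmetries. With seven or more edges, every birational equivalence is projective.
Our obstruction applies in all dimensions. It shows that a $d$-polytope with
$2d+2$ facet hyperplanes in general position has no birational parametrization by
a simplex, and that neither does a general amplituhedron $\calA_{n,k,m}$ with $m$
even and $n\geq 2k+3m-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Rational maps between polygons are used to deform images and to parametrize planar
domains. Floater and Kosinka~\cite{FK} showed that Wachspress coordinates give a
rational bijection between any two convex $n$-gons. The inverse of such a map is
usually only algebraic. Maps whose inverse is also rational can be evaluated
exactly in both directions, and Sederberg and Zheng~\cite{SZ} constructed bilinear
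maps of this kind for quadrilaterals.

The same distinction appears for the positive geometries of Arkani-Hamed, Bai, and
Lam~\cite{ABL}. Their morphisms are rational maps that restrict to diffeomorphisms
of interiors, and every convex polygon receives a morphism from the triangle.
Lam~\cite{La} introduced birational isomorphisms of positive geometries. He
singled out those that are birationally isomorphic to a simplex-like geometry, one
whose canonical form has no zeroes. Both subjects lead to the question of which
convex polygons are related by a birational map. To our knowledge it has not been
answered.

We give a complete answer (Theorem~\ref{Th:Main}). All convex polygons with at most
five edges are equivalent. From six edges on, the number of edges is an invariant,
and from seven edges on, every equivalence is a projective transformation. Each
convex hexagon $P$ has a Gale dual hexagon $P^G$, and the polygons equivalent to $P$
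are exactly the projective images of $P$ and of $P^G$. These may be different
(Example~\ref{Ex:Different}), and a general hexagon has a birational symmetry of
infinite order (Proposition~\ref{P:Infinite}).

The obstruction is the linear system $|2K+D|$, where $D$ is the union of the edge
lines. Such adjoint systems are a classical tool for deciding whether a Cremona map
can contract a plane curve or lower its degree. See Kumar and Murthy~\cite{KM},
Mella and Polastri~\cite{MP}, and, for unions of lines, Calabri and
Ciliberto~\cite{CC}. An equivalence of polygons need not preserve $D$, as it may
contract edges and create new ones. We show that the system is preserved
nonetheless (Proposition~\ref{P:Forms}).

For hexagons this reduces the problem to Cremona maps between configurations of six
lines. The role of Gale duality, or association, for six points in the plane goes
back to Coble~\cite{Co}. Our Theorem~\ref{Th:SixLines} is closely related to the
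work of Matsumoto, Sasaki, and Yoshida~\cite{MSY} on periods of double planes
branched along six lines. We prove it directly, by Noether's method of lowering
the degree.

In higher dimensions we obtain obstructions but not a classification. A
$d$-polytope with $2d+2$ facet hyperplanes in general position is not equivalent to
any simplex-like region in a normal variety (Corollary~\ref{Cor:Simplex}). The same
holds for general amplituhedra $\calA_{n,k,m}$ with $m$ even and $n\geq 2k+3m-1$
(Theorem~\ref{Th:Ampl}).
\bigskip

Section~\ref{S:Regions} defines birational equivalence and develops the
obstruction. Section~\ref{S:Lines} treats configurations of six lines. We classify
polygons in Section~\ref{S:Polygons} and turn to amplituhedra in
Section~\ref{S:Ampl}.

\section{Birational equivalence for regions}\label{S:Regions}

We use a weak notion of equivalence, which ignores sets of lower dimension. Our
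obstructions then apply to the stronger notions as well.

Let $X$ be a normal, geometrically irreducible, projective variety of dimension $d$
over $\R$. A {\it region} in $X$ is a $d$-dimensional semialgebraic set
$S\subset X(\R)$ that is the closure of its interior. Write $\bd S$ for its
topological boundary. Divisors are always taken over $\C$. The {\it algebraic
boundary} $\partial S$ is the sum of the prime divisors $E$ such that $E\cap\bd S$
is Zariski dense in $E$. For a polytope in $\P^d$, this is the sum of its facet
hyperplanes.

\begin{definition}\label{DE:Equiv}
A {\it birational equivalence} between regions $S\subset X(\R)$ and
$T\subset Y(\R)$ is a real birational map $\varphi\colon X\rat Y$ such that
\[
  \varphi(S\cap U)\ =\ T\cap\varphi(U)
\]
for some dense Zariski open set $U\subset X$, defined over $\R$, on which $\varphi$
is an open immersion.
\end{definition}

The condition persists when $U$ shrinks, so this is an equivalence relation.

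\begin{remark}\label{R:Homeo}
Suppose that $X$ is smooth and that a real birational map $\varphi$ induces a
homeomorphism between $S$ and $T$, or between their interiors. Then $\varphi$ is a
birational equivalence. Indeed, choose $U$ so that it misses $\bd S$ and
$\varphi(U)$ misses $\bd T$. If $x\in U(\R)$ and $\varphi(x)\in T$, then
$\varphi(x)$ is the image of some $x'\in S$. As $x'$ is a limit of points of
$S\cap U$ and $\varphi^{-1}$ is continuous at $\varphi(x)$, we have $x=x'$.
\end{remark}

A boundary component that is not contracted remains a boundary component.

\begin{lemma}\label{L:Boundary}
Let $\varphi$ be a birational equivalence between $S$ and $T$. If $\varphi$ maps a
component $E$ of $\partial S$ onto a divisor $E'$, then $E'$ is a component of
$\partial T$.
\end{lemma}

\begin{proof}
As $X$ and $Y$ are normal, $X$ is smooth and $\varphi$ is a local isomorphism at a
general point of $E$. The points $x\in E\cap\bd S$ with these properties are Zariski
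dense in $E$. Near such a point, $X(\R)$ is a $d$-manifold in which $U(\R)$ is dense.
Every neighborhood of $x$ contains nonempty open subsets both of $S$ and of its
complement, and these meet $U$. Hence $\varphi(x)$ is a limit both of points of $T$
and of points outside $T$. These points $\varphi(x)\in\bd T$ are Zariski dense
in~$E'$.
\end{proof}

We recall some terminology from~\cite{Ko}. Let $X$ be smooth and let $E$ be a prime
divisor on a normal variety birational to $X$. Its {\it log discrepancy} is
\[
  A(E)\ :=\ 1+\ord_E(dx_1\wedge\dotsb\wedge dx_d)\,,
\]
where $x_1,\dotsc,x_d$ are local coordinates at a general point of the center of $E$
on $X$. If that center is not a divisor, then $A(E)\geq2$. For a reduced divisor $D$,
the pair $(X,D)$ is {\it log canonical} if $\ord_E D\leq A(E)$ for every $E$. This
holds when $D$ has normal crossings.

We regard $H^0(X,2K_X+D)$ as the space of rational bicanonical forms
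$g\cdot(dx_1\wedge\dotsb\wedge dx_d)^{2}$ that have at most simple poles along $D$
and no other poles. A birational map identifies the rational bicanonical forms on
its source and its target.

\begin{proposition}\label{P:Forms}
Let $\varphi\colon X\rat Y$ be a birational equivalence between $S$ and $T$. Suppose
that $X$ is smooth, that $D$ is a sum of distinct components of $\partial S$, and
that $(X,D)$ is log canonical. If $\omega\in H^0(X,2K_X+D)$ has a pole along a prime
divisor of $Y$, then that divisor is the birational image of a component of $D$.
Moreover,
\[
  H^0(X,2K_X+D)\ \subset\ H^0(Y,2K_Y+\partial T)\,.
\]
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor of $Y$. If its center on $X$ is not a divisor, then
\[
  \ord_E\omega\ \geq\ 2(A(E)-1)-\ord_E D\ \geq\ A(E)-2\ \geq\ 0\,.
\]
Otherwise $E$ is the birational image of a prime divisor of $X$, along which
$\omega$ has the same order. If this order is negative, then it is $-1$ and that
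divisor lies in $D$. By Lemma~\ref{L:Boundary}, $E$ then lies in $\partial T$.
\end{proof}

Following~\cite{ABL,La}, call a region $T\subset Y(\R)$ {\it simplex-like} if
$\partial T\neq0$ and some rational $d$-form $\Omega$ on $Y$ has divisor
$-\partial T$. Examples are simplices and the nonnegative parts of normal toric
varieties and of Grassmannians.

\begin{corollary}\label{Cor:Simplex}
Let $X$, $S$, and $D$ be as in Proposition~$\ref{P:Forms}$. If
$H^0(X,2K_X+D)\neq0$, then $S$ is not birationally equivalent to a simplex-like
region. This applies to any $d$-polytope having $2d+2$ facet hyperplanes in general
position in $\P^d$.
\end{corollary}

\begin{proof}
Suppose that $S$ is equivalent to a simplex-like region $T$, and let $\omega$ be a
nonzero form in $H^0(X,2K_X+D)$. Then $\omega/\Omega^2$ is a nonzero rational
function on $Y$ that has no poles and vanishes along $\partial T$. This is
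impossible, as $Y$ is normal and projective. For the polytope, let $D$ be the sum of
the given hyperplanes, so that $2K+D\sim0$.
\end{proof}

When the boundary has larger degree, these forms recover the ambient projective
space.

\begin{theorem}\label{Th:Rigid}
Let $\varphi$ be a birational equivalence between regions $S$ and $T$ in $\P^d$.
Suppose that $(\P^d,\partial S)$ is log canonical and that
$n:=\deg\partial S\geq 2d+2$. Then $\deg\partial T\geq n$. If $\deg\partial T=n$ and
$n\geq 2d+3$, then $\varphi$ is a projective transformation.
\end{theorem}

\begin{proof}
The space $H^0(\P^d,2K+\partial S)$ is isomorphic to the nonzero space of
homogeneous polynomials of degree $n-2d-2$, and there is a similar description for
$T$. Comparing dimensions in Proposition~\ref{P:Forms} gives
$\deg\partial T\geq n$. If the degrees are equal, then $\varphi$ identifies the two
complete linear systems. For $n\geq2d+3$ both define Veronese embeddings, and so
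$\varphi$ is an automorphism of $\P^d$.
\end{proof}

\section{The geometry of six lines}\label{S:Lines}

Hexagons are the borderline case of Theorem~\ref{Th:Rigid}. To treat them, we
determine when a Cremona map carries six lines to six lines. We work over $\C$ in
this section. A {\it configuration} is a list of six lines $L_i=\{\ell_i=0\}$ in
$\P^2$, no three of which have a common point. Its {\it nodes} are the points
$p_{ij}:=L_i\cap L_j$.

\subsection{Gale duality}
The linear forms $\ell_1,\dotsc,\ell_6$ embed $\C^3$ in $\C^6$. Parametrizing the
orthogonal complement of the image gives six linear forms $g_i$ on $\C^3$, with no
common zero in $\P^2$, such that
\begin{equation}\label{Eq:Gale}
  \sum_{i=1}^6 \ell_i(x)\,g_i(y)\ =\ 0\qquad\mbox{for all }x,y\in\C^3\,.
\end{equation}
The lines $\{g_i=0\}$ form the {\it Gale dual} configuration~\cite{Co,EP}. No three
of them meet, for that would give a relation among the complementary three
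$\ell_i$. Gale duality is an involution on configurations up to projective
equivalence, and it commutes with relabeling.

Two kinds of Cremona map realize this duality. The first comes from dividing the six
lines into three pairs.

\begin{lemma}\label{L:Quadratic}
Divide a configuration into three pairs, and consider the three nodes of these
pairs.
\begin{enumerate}
\item If they are not collinear, then the quadratic Cremona map centered at them
  takes the configuration to its Gale dual, up to relabeling.
\item If they are collinear, then the configuration is projectively equivalent to
  its Gale dual, up to relabeling.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), make the three nodes the coordinate points. With indices modulo 3, the
$j$th pair is given by forms
\[
  \ell\ =\ \alpha x_{j+1}+\beta x_{j+2}\qquad\mbox{and}\qquad
  \ell'\ =\ \alpha' x_{j+1}+\beta' x_{j+2}\,,
\]
whose coefficients are nonzero. Under the map $y_i=1/x_i$, these lines go to the
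lines defined by $g=\alpha y_{j+2}+\beta y_{j+1}$ and
$g'=\alpha' y_{j+2}+\beta' y_{j+1}$. For independent $x$ and $y$,
\[
  \frac{\ell(x)g'(y)-\ell'(x)g(y)}{\alpha\beta'-\alpha'\beta}
  \ =\ x_{j+1}y_{j+1}-x_{j+2}y_{j+2}\,.
\]
Summing over $j$ gives a relation of the form~\eqref{Eq:Gale}.

For (2), let $t=0$ be the line through the nodes, which is not one of the $L_i$.
After scaling, the $j$th pair is $\ell=u_j+\alpha t$ and $\ell'=u_j+\alpha't$, where
the $u_j$ are forms in two complementary variables and $u_1+u_2+u_3=0$. Then
\[
  \frac{\ell(x)\ell'(y)-\ell'(x)\ell(y)}{\alpha'-\alpha}
  \ =\ u_j(x)t(y)-t(x)u_j(y)\,,
\]
and we again sum over $j$.
\end{proof}

The second kind comes from dividing the lines into two triangles. No three of the
six vertices are collinear, as two of any three span a line of the configuration.
Suppose that the vertices do not lie on a conic. Blowing them up gives a smooth
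cubic surface, with line class $H$ and exceptional curves $E_1,\dotsc,E_6$. Set
$E:=\sum E_i$. The six curves $F_i\sim 2H-E+E_i$ may be contracted to six points in
general position in another plane, whose line class is $H'=5H-2E$
\cite[\S V.4]{Ha}. This defines a {\it quintic} Cremona map.

\begin{lemma}\label{L:Quintic}
This quintic map takes the configuration to its Gale dual.
\end{lemma}

\begin{proof}
Let the triangles be $L_1,L_2,L_3$ and $L_4,L_5,L_6$. Let $v_i$ be the vertex
opposite $L_i$ in its triangle, $E_i$ the curve over $v_i$, and $w_i$ the image of
$F_i$. The strict transform of $L_1$ has class $H-E_2-E_3$, so its intersection
number with each of $H'$, $F_2$, and $F_3$ is 1. It therefore maps isomorphically to
the line through $w_2$ and $w_3$. The other lines behave similarly.

It is classical that the $v_i$ and the $w_i$ are Gale dual. We recall the proof by
Goppa duality~\cite{EP}. A smooth hyperplane section $\Gamma$ of the cubic surface
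has genus one, and it meets $E_i$ and $F_i$ in single points $e_i$ and $f_i$. Let
$\tau$ be translation on $\Gamma$ by the class $2H-E$, which has degree zero. Then
$\tau(e_i)=f_i$, and on $\Gamma$ we have
\[
  H+\tau^*H'\ \sim\ H+H'-3(2H-E)\ \sim\ e_1+\dotsb+e_6\,.
\]
Thus linear forms $s$ and $t$ on the two planes give a rational function
$s\cdot\tau^*t$ on $\Gamma$ with at most simple poles at the $e_i$ and no others.
Multiply it by a nonzero holomorphic differential and sum the residues. For suitable
vectors representing $v_i$ and $w_i$, this gives $\sum_i s(v_i)t(w_i)=0$ for all $s$
and $t$. That is,
\[
  \sum_{i=1}^3 v_i\otimes w_i\ =\ -\sum_{i=4}^6 v_i\otimes w_i\,.
\]
Scale $\ell_1,\ell_2,\ell_3$ to be the basis dual to $v_1,v_2,v_3$, and
$\ell_4,\ell_5,\ell_6$ to be the basis dual to $v_4,v_5,v_6$. Define $g_i$ from the
$w_i$ in the same way, so that $g_i$ defines the image of $L_i$. Inverting the
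nondegenerate tensor above gives
$\sum_{i\leq3}\ell_i\otimes g_i=-\sum_{i\geq4}\ell_i\otimes g_i$, which
is~\eqref{Eq:Gale}.
\end{proof}

\subsection{Factoring Cremona maps}
These two constructions account for all Cremona maps between configurations.

\begin{theorem}\label{Th:SixLines}
Suppose that a Cremona map $\varphi$ takes the lines of one configuration
birationally onto the lines of another. Then $\varphi$ is a composition of projective
transformations and of maps as in Lemmas~$\ref{L:Quadratic}(1)$
and~$\ref{L:Quintic}$. In particular, up to relabeling, the second configuration is
projectively equivalent to the first or to its Gale dual.
\end{theorem}

\begin{proof}
We use induction on the degree $\delta$ of $\varphi$, the case $\delta=1$ being
clear. Let $m_p>0$ be the multiplicities of the base points of $\varphi$, including
infinitely near ones. They satisfy Noether's equations
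\[
  \sum_p m_p\ =\ 3(\delta-1)\qquad\mbox{and}\qquad \sum_p m_p^2\ =\ \delta^2-1\,.
\]
As $L_i$ maps birationally onto a line, the multiplicities of the base points on
$L_i$ and its strict transforms sum to $\delta-1$. Let $r_p$ be the number of lines
or strict transforms through $p$. Summing over $i$ gives
$\sum r_pm_p=6(\delta-1)=2\sum m_p$. Since $r_p\leq2$, with equality only at nodes,
every base point is a node.

Let $m_{ij}\geq0$ be the multiplicity at $p_{ij}$, and set $m_{ii}:=0$. The matrix
with entries $m_{ij}/(\delta-1)$ is doubly stochastic. By Birkhoff's theorem it is a
convex combination of permutation matrices, and these permutations have no fixed
points. Since
\[
  \sum_{i,j=1}^6 \frac{m_{ij}}{\delta-1}\cdot m_{ij}\ =\ 2\delta+2\,,
\]
one of them, $\pi$, satisfies $\sum_i m_{i\pi(i)}>2\delta$.

Suppose that all cycles of $\pi$ have even length. Then the six pairs
$\{i,\pi(i)\}$, listed with repetition, split into two perfect matchings. The three
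nodes of one of these have total multiplicity $M>\delta$. They are not collinear, as
the net defining $\varphi$ has no fixed component. If $\psi$ is the quadratic map
centered at them, then $\varphi\circ\psi^{-1}$ has degree $2\delta-M<\delta$.

Otherwise $\pi$ consists of two 3-cycles. The vertices of the two corresponding
triangles have total multiplicity $M>2\delta$, and so they do not lie on a conic. If
$\psi$ is the quintic map, then $\varphi\circ\psi^{-1}$ has degree
$5\delta-2M<\delta$.

In either case $\psi$ takes the configuration to its Gale dual, up to relabeling,
and the induction hypothesis applies to $\varphi\circ\psi^{-1}$.
\end{proof}

\section{Convex polygons}\label{S:Polygons}

We first construct equivalences for polygons with at most six edges, then prove the
classification, and finally consider the symmetries of hexagons.

A {\it convex polygon} is a subset of $\P^2(\R)$ that is a compact convex polygon in
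some affine chart. It is defined by inequalities $\ell_1,\dotsc,\ell_n\geq0$, one for
each edge, which we number cyclically. The $\ell_i$ represent the vertices of the
polar polygon. Thus any three are linearly independent, and for $i<j<k<l$ there is a
relation
\begin{equation}\label{Eq:Four}
  c_i\ell_i+c_k\ell_k\ =\ c_j\ell_j+c_l\ell_l\qquad\mbox{with }c_i,c_j,c_k,c_l>0\,.
\end{equation}
In particular, the edge lines have normal crossings.

\subsection{Polygons with at most five edges}
The following construction is elementary, and we include it for completeness.

\begin{lemma}\label{L:Small}
The interior of a convex polygon with at most five edges is mapped diffeomorphically
onto the open quadrant by a real birational map. If two such polygons $P$ and $P'$
have equally many edges, then some real birational map is a local isomorphism at
every point of $P$ and takes $P$ onto $P'$, edges to edges.
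\end{lemma}

\begin{proof}
An open triangle is projectively equivalent to the open quadrant. For four or five
edges, scale the forms so that $\ell_1+\ell_3=\ell_2+\ell_4$. This form is positive on
$P$. Set it equal to 1 and use the coordinates $x=\ell_1$ and $y=\ell_4$. A
quadrilateral becomes the unit square, whose interior is mapped onto the quadrant by
$(\frac{x}{1-x},\frac{y}{1-y})$.

A pentagon becomes the part of the unit square where $y\geq h(x):=b(1-x/a)$, for some
$0<a,b<1$. Set $k:=h/(1-h)$. This function is regular on $[0,1]$, its only zero there
is a simple zero at $a$, and the inequality becomes $y\geq k(x)(1-y)$. Let $a'$ and
$k'$ be the data of a second pentagon. Let $\mu$ be the M\"obius transformation fixing
$0$ and $1$ with $\mu(a)=a'$. Then $\lambda(x):=k'(\mu(x))/k(x)$ is regular and
positive on $[0,1]$, and
\[
  (x,y)\ \longmapsto\ \Bigl(\mu(x)\,,\ \frac{\lambda(x)y}{1-y+\lambda(x)y}\Bigr)
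\]
is biregular on the closed square and takes the first pentagon onto the second.

Lastly, set
\[
  \kappa\ :=\ \frac{a-x}{a(1-x)}\qquad\mbox{and}\qquad
  v\ :=\ \frac{\kappa}{k(x)}\cdot\frac{y}{1-y}\,.
\]
As $\kappa/k$ is regular and positive on $(0,1)$, the birational coordinates
$(\kappa,v)$ identify the open pentagon with the set where $\kappa<1$, $v>0$, and
$v>\kappa$. The functions $s:=v/(1-\kappa)$ and $u:=v-\kappa$ map this onto the open
quadrant, with inverse $\kappa=(s-u)/(1+s)$ and $v=s(1+u)/(1+s)$.
\end{proof}

\subsection{The Gale dual of a hexagon}

\begin{lemma}\label{L:Unique}
A convex polygon with at least five edges is determined by its edge lines.
\end{lemma}

\begin{proof}
A second polygon with the same edge lines is defined by $\epsilon_i\ell_i\geq0$ for
some signs $\epsilon_i$. By~\eqref{Eq:Four}, the relation among any four defining
forms of either polygon has two coefficients of each sign. Thus the product of any
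four of the $\epsilon_i$ is 1. As $n\geq5$, all the $\epsilon_i$ are equal, and the
polygons coincide.
\end{proof}

\begin{proposition}\label{P:Dual}
Let $P$ be a convex hexagon. The Gale dual of its configuration of edge lines
consists of the edge lines of a convex hexagon $P^G$, which is unique up to
projective equivalence. Some real birational map of degree at most two is a local
isomorphism at every point of $P$ and takes $P$ onto $P^G$, edges to edges.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{L:Unique}. Pair each edge with the opposite edge.
If $p_{14},p_{25},p_{36}$ are collinear, then we may take $P^G=P$, by
Lemma~\ref{L:Quadratic}(2).

Suppose that they are not collinear. The form
$c_1\ell_1+c_4\ell_4=c_2\ell_2+c_5\ell_5$ given by~\eqref{Eq:Four} vanishes at
$p_{14}$ and $p_{25}$. It is positive on $P$, as opposite edges are disjoint. The
other two pairs of nodes give similar forms. Using these three forms as coordinates,
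the nodes become the coordinate points and $P$ lies in the open triangle
$x_1,x_2,x_3>0$. There it is defined by
\begin{equation}\label{Eq:Normal}
  a_j\ \leq\ r_j:=\frac{x_{j+1}}{x_{j+2}}\ \leq\ b_j\qquad(j=1,2,3)\,,
\end{equation}
for some $0<a_j<b_j$.

The map $x_i\mapsto1/x_i$ is biregular on the open triangle. It takes $P$ to the
compact convex subset of that triangle defined by $1/b_j\leq r_j\leq1/a_j$, and it
takes the six edges to segments on six distinct lines. The image is therefore a
convex hexagon, and its edge lines are Gale dual to those of $P$ by
Lemma~\ref{L:Quadratic}(1).
\end{proof}

\begin{example}\label{Ex:Different}
Let $P$ be given by~\eqref{Eq:Normal} with
$a=(\frac12,\frac12,\frac12)$ and $b=(2,\frac52,3)$. As $r_1r_2r_3=1$ is the only
relation among the $r_j$, one checks that all six inequalities define edges. We claim
that $P$ and $P^G$ are not projectively equivalent. An equivalence would permute the
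coordinate points, as these are where opposite edge lines meet. The cross ratio
$b_j/a_j$ attached to the $j$th coordinate point is $4,5,6$ for $j=1,2,3$ in both
hexagons, so the equivalence would be diagonal. It would then preserve the product of
the three lower bounds. This product is $1/8$ for $P$ and $1/15$ for $P^G$.
\end{example}

\subsection{The classification}
We can now prove our main result.

\begin{theorem}\label{Th:Main}
Let $P$ and $Q$ be convex polygons with $n$ and $n'$ edges. The following are
equivalent.
\begin{enumerate}
\item $P$ and $Q$ are birationally equivalent.
\item Some real birational map restricts to a diffeomorphism between their
  interiors.
\item Either $n,n'\leq5$, or $Q$ is projectively equivalent to $P$, or $n=6$ and $Q$
  is projectively equivalent to $P^G$.
\end{enumerate}
If these hold and $n=n'$, then the map may be chosen to be a diffeomorphism of the
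closed polygons taking edges to edges. If $n\geq7$, then every birational equivalence
between $P$ and $Q$ is a projective transformation.
\end{theorem}

\begin{proof}
Lemma~\ref{L:Small} and Proposition~\ref{P:Dual} show that (3) implies (2), and they
give the statement about closed polygons. By Remark~\ref{R:Homeo}, (2) implies (1).

Let $\varphi$ be a birational equivalence, and suppose that one of the polygons has
at least six edges. Both boundaries have normal crossings. Applying
Theorem~\ref{Th:Rigid} in both directions shows that $n=n'$, and that $\varphi$ is
projective when $n\geq7$.

Let $n=6$. The spaces $H^0(\P^2,2K+\partial P)$ and $H^0(\P^2,2K+\partial Q)$ have
dimension one, and so $\varphi$ identifies them. A generator of the second has a pole
along each of the six edge lines of $Q$. By Proposition~\ref{P:Forms}, each of these
lines is the birational image of an edge line of $P$. Theorem~\ref{Th:SixLines} now
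gives a projective transformation taking the edge lines of $P$ or of $P^G$ to those
of $Q$. It is real, as it takes four real lines in general position to real lines.
By Lemma~\ref{L:Unique}, it takes $P$ or $P^G$ to $Q$.
\end{proof}

Together with Corollary~\ref{Cor:Simplex}, this determines which polygons have
birational parametrizations.

\begin{corollary}
A convex polygon is birationally equivalent to a simplex-like region if and only if
it has at most five edges, and it is then equivalent to a triangle.
\end{corollary}

By Theorem~\ref{Th:Main}, a convex polygon with seven or more edges has only
finitely many birational self-equivalences. This fails for hexagons. We use the
elliptic curves that Kohn and Ranestad~\cite{KR} associate to a hexagon, and the
classical automorphisms of Halphen surfaces given by translation along the
fibers~\cite{CD}.

\begin{proposition}\label{P:Infinite}
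Let $P$ be a hexagon of the form~\eqref{Eq:Normal} with $\prod_j a_jb_j\neq1$. Then
some real birational map of infinite order restricts to a diffeomorphism of $P$.
\end{proposition}

\begin{proof}
Let $X$ be the blowup of $\P^2$ at the nine nodes that are not vertices of $P$. The
strict transforms $C_i$ of the edge lines form a cycle $D$ of six $(-2)$-curves, and
$D\sim-2K_X$. A real cubic through the nine points gives an effective divisor
$B\sim-K_X$. If $B$ met some $C_i$ then it would contain it, as $B\cdot C_i=0$. It
would then contain the whole cycle, which is impossible for a cubic. Thus $D$ and
$2B$ span a pencil without base points.

The resulting map $X\to\P^1$ has the reduced connected fiber $D$, so its general
fiber is a connected curve of genus one. Its fibers contain no $(-1)$-curves, as
$D\sim-2K_X$. Consider the class $\alpha:=H-E_{14}-E_{25}-E_{36}$, where $E_{ij}$ lies
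over $p_{ij}$. It has degree zero on each $C_i$. Translation by $\alpha$ on the
generic fiber defines a real birational map $\tau$, which is an automorphism of $X$
because the fibration is relatively minimal.

The real locus of a smooth fiber has at most two components, so $\tau^2$ preserves
each of them. Each lies either inside or outside $P$, because $\bd P\subset D$. Hence
$\tau^2$ preserves the complement in $P$ of finitely many fibers, and so it preserves
$P$.

Suppose that $\tau$ has finite order $N$. Then $N\alpha$ is linearly equivalent to a
divisor supported on fibers. The part supported on $D$ is orthogonal to every $C_i$,
so it is a multiple of $D$. It follows that $\calO_D(N\alpha)$ is trivial. We compute
this bundle directly. In cyclic order, the edges are
\[
  r_1=b_1\,,\quad r_3=a_3\,,\quad r_2=b_2\,,\quad
  r_1=a_1\,,\quad r_3=b_3\,,\quad r_2=a_2\,.
\]
On a line where $r_j$ is constant, the form $x_{j+1}$ vanishes only at the $j$th
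coordinate point, and so it trivializes $\calO(\alpha)$ on that component of $D$. At
the successive vertices, the ratios of consecutive trivializations are
$a_3,b_2,a_1,b_3,a_2,b_1$. Their product is positive and different from 1, so no
positive power of $\calO_D(\alpha)$ is trivial. This is a contradiction.
\end{proof}

\section{Birational parametrizations of amplituhedra}\label{S:Ampl}

Convex polygons are the simplest amplituhedra, and the obstruction of
Section~\ref{S:Regions} extends to that setting.

Let $k\geq1$, let $m\geq2$ be even, and let $Z$ be a real $n\times(k+m)$ matrix whose
maximal minors are positive. Write $\Gr_{\geq}(k,n)$ for the part of the real
Grassmannian where the Pl\"ucker coordinates are nonnegative. The {\it amplituhedron}
$\calA_{n,k,m}(Z)$ of Arkani-Hamed and Trnka~\cite{AT} is its image in
$X:=\Gr(k,k+m)$ under $C\mapsto CZ$. This map is defined and is a submersion near
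$\Gr_{\geq}(k,n)$, which is compact and is the closure of its interior. Hence the
amplituhedron is a region.

\begin{theorem}\label{Th:Ampl}
Suppose that $n\geq2k+3m-1$. For all $Z$ outside a proper Zariski closed set,
$\calA_{n,k,m}(Z)$ is not birationally equivalent to a simplex-like region. In
particular, no birational map takes the open positive orthant in $\R^{km}$
diffeomorphically onto its interior.
\end{theorem}

We use three standard facts about log canonical pairs~\cite{Ko}. A pair is log
canonical if and only if its pullback along a smooth surjection is. The restriction
of a log canonical pair to a general fiber of a morphism is log canonical. Lastly, in
a family of hypersurfaces in affine space, being log canonical at the origin is an
open condition.

\begin{proof}
Let $I$ range over the $n-m+1$ intervals of $m$ consecutive elements of
$\{1,\dotsc,n\}$, and let $Z_I$ be the corresponding rows of $Z$. For $Y\in X$, let
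$\langle YZ_I\rangle$ be the determinant whose rows are those of $Y$ and of $Z_I$. It
defines the Schubert divisor $\sigma_I$ of $k$-planes meeting the row space of $Z_I$.
Set $D:=\sum_I\sigma_I$. Then
\[
  \calO_X(2K_X+D)\ =\ \calO_X\bigl(n-m+1-2(k+m)\bigr)
\]
has a nonzero section. By Corollary~\ref{Cor:Simplex}, it suffices to show that
$(X,D)$ is log canonical and that each $\sigma_I$ is a boundary component.

Let $f$ be the product of the minors with columns $I$ of a generic $m\times n$ matrix.
The main diagonals of these minors are disjoint. Thus for a diagonal term order the
initial term of $f$ is a squarefree monomial, and $f$ degenerates to it under a
scaling of the variables. (For this use of squarefree initial terms,
compare~\cite{Kn}.) Hence $f=0$ is log canonical at the origin, and so everywhere, as
$f$ is homogeneous. The corresponding divisor in $\Gr(m,n)$ is then log canonical, as
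is its pullback to the variety of flags $V\subset W\subset\C^n$ of dimensions $m$ and
$k+m$. So is its restriction to $\Gr(m,W)$ for general $W$. When $W$ is the column
space of $Z$, the map $Y\mapsto Z(\ker Y)$ identifies $X$ with $\Gr(m,W)$, as
in~\cite{KW}. It identifies $D$ with this restricted divisor.

By the Cauchy--Binet formula,
\[
  \langle (CZ)Z_I\rangle\ =\ \sum_{J\cap I=\emptyset} C_J\,\langle Z_JZ_I\rangle\,,
\]
where the $C_J$ are the Pl\"ucker coordinates of $C$. Each $\langle Z_JZ_I\rangle$ is
positive, as $I$ is an interval of even length. Thus for a second interval $I'$, the
function $\rho:=\langle YZ_I\rangle/\langle YZ_{I'}\rangle$ is nonnegative on the
amplituhedron wherever it is defined.

The $k$-planes in $\C^n$ that meet the coordinate subspace indexed by $I$ form a
cyclic shift of a standard Schubert variety. Its nonnegative points are Zariski dense
in it~\cite{Po}. The map $C\mapsto CZ$ takes it dominantly to $\sigma_I$, since a basis
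of $Y\in\sigma_I$ that begins with a vector in the row space of $Z_I$ lifts to a basis
of such a $k$-plane. Hence the amplituhedron contains a Zariski dense set of smooth
points of $\sigma_I\setminus\sigma_{I'}$. As $\rho$ changes sign at these points, they
lie in the topological boundary. Thus $\sigma_I$ is a boundary component.
\end{proof}

The bound in Theorem~\ref{Th:Ampl} is not optimal. For $k=1$ and $m=2$ it is
$n\geq7$, while the true threshold is $n\geq6$. We do not know the threshold for other
amplituhedra, nor the birational classification of convex polytopes of dimension three
or more.

\end{document}
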